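\documentclass[a4paper,10pt]{article}
\usepackage{mathtools,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Rigidity of random surface homeomorphisms\\ under topological conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify non-degenerate i.i.d.\ random homeomorphisms of every closed surface other than the sphere, up to random topological conjugacy. Two such systems are conjugate if and only if a single non-random homeomorphism conjugates them. Nothing is assumed about smoothness, moments, invariant measures or Lyapunov exponents. For stochastic differential equations satisfying a bracket condition, it follows that the topological conjugacy class of the flow determines all the vector fields up to a smooth change of coordinates. On the sphere the statement is false.
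\end{abstract}

\section{Introduction}

Two random dynamical systems driven by the same noise are called topologically conjugate if one is carried to the other by a homeomorphism of the state space that depends measurably on the noise \cite{Arn}. This is the basic notion of qualitative equivalence in the subject, and it underlies the notions of structural stability and stochastic bifurcation. The homeomorphism may use the entire past and future of the noise, and it is subject to no uniform estimate. One therefore expects the equivalence classes to be large.

Earlier results support this expectation. Many stochastic differential equations are conjugate to random ordinary differential equations \cite{IL}. Hyperbolic linear cocycles are classified by dimension and orientation data \cite{Cong}, and hyperbolic basic sets keep their conjugacy type under small random perturbations \cite{Liu}. The pitchfork bifurcation with additive noise is invisible to conjugacy, which led the authors of \cite{CDLR} to propose a finer relation. The first classification of a broad nonlinear class is due to Doan, Lamb, Newman and Rasmussen \cite{DLNR}, who took the circle as the simplest case. Among the random circle homeomorphisms that they consider, all those that are minimal and have no symmetry form a single class. We know of no comparable classification on a closed manifold of higher dimension.

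Here we treat dimension two, where the answer turns out to be the opposite one. On any closed surface other than the sphere, non-degenerate systems are conjugate only if they are the same system written in different, non-random, coordinates. The result applies regardless of whether trajectories synchronise or are chaotic. In particular, every value of a parameter can be a bifurcation value.

The statement recalls Liv\v{s}ic's theorem on measurable coboundaries \cite{Liv}. However, rigidity theorems for non-commutative cocycles typically assume domination or bounded distortion (see \cite{BK,Sad}), and we have no such control. Instead we measure the size of a homeomorphism by its action on the fine curve graph of Bowden, Hensel and Webb \cite{BHW}. We show that a random conjugacy preserves the size of \emph{every} finite composition up to a bounded error. We then show that these sizes determine the system; this step uses Rubin's reconstruction theorem \cite{Rub}. The origins of other ideas are indicated where they are used.

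Section~2 contains the definitions, the main result (Theorem~\ref{MAIN}) and examples. Section~3 develops the geometry of curves that we need. The results are proved in Section~4.

\section{Results and examples}

\subsection{Random surface homeomorphisms}

Let $S$ be a closed connected surface, orientable or not. Let $G=\mathrm{Homeo}(S)$ with the topology of uniform convergence; this is a Polish group. Let $\Delta$ be a Polish space, and let $\nu$ be a Borel probability measure on $\Delta$ that is not a point mass.

\begin{defi}
A \emph{random homeomorphism} $\bff=(f_\alpha)_{\alpha\in\Delta}$ of $S$ is a Borel map $\Delta\to G$. We write $\Sigma_\bff$ for the closed submonoid of $G$ generated by the support of the law of $f_\alpha$, and $\cG_\bff$ for the group $\{a\in G: a,a^{-1}\in\Sigma_\bff\}$.
\end{defi}

\noindent Thus $\Sigma_\bff$ consists of the homeomorphisms that i.i.d.\ compositions approximate arbitrarily well with positive probability. We say that $a\in G$ is \emph{supported in} $D$ if it is the identity outside $D$.

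\begin{defi}
A subgroup $\cG\subset G$ is \emph{locally minimal} if, for every open disc $D\subset S$, the elements of $\cG$ supported in $D$ act on $D$ with all orbits dense. We call $\bff$ \emph{non-degenerate} if $\cG_\bff$ is locally minimal.
\end{defi}

\noindent Informally, the noise is able to drag a point along any path while hardly disturbing the rest of the surface. This holds if the support of the law contains all diffeomorphisms isotopic to the identity, or merely all Hamiltonian diffeomorphisms of some area form. The law may be discrete, and the maps $f_\alpha$ need not be smooth or isotopic to the identity.

\begin{rmk}\label{central}
Only the identity commutes with a locally minimal group. Indeed, if $c\neq\id$, choose a disc $D$ with $c(D)\cap D=\emptyset$. Then $c$ commutes with no non-trivial homeomorphism supported in $D$.
\end{rmk}

\subsection{Main result}

Let $(\Omega,\mathbb{P})=(\Delta^{\mathbb Z},\nu^{\otimes\mathbb Z})$, with elements $\omega=(\alpha_n)$ and left shift $\theta$. Following \cite{DLNR}, random homeomorphisms $\bff$ and $\bfg$ have \emph{topologically conjugate dynamics} if there is a measurable map $\omega\mapsto h_\omega\in G$ with
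\begin{equation}\label{conj}
h_{\theta\omega}\circ f_{\alpha_0}=g_{\alpha_0}\circ h_\omega\qquad\text{for $\mathbb P$-almost every }\omega .
\end{equation}
(Measurability is equivalent to that of $\omega\mapsto h_\omega(x)$ for each $x$.) They are \emph{deterministically conjugate} if there is $H\in G$ with $H\circ f_\alpha=g_\alpha\circ H$ for $\nu$-almost every $\alpha$.

\begin{thm}\label{MAIN}
Let $S$ be a closed connected surface other than the sphere, and let $\bff$ and $\bfg$ be non-degenerate random homeomorphisms of $S$. Then $\bff$ and $\bfg$ have topologically conjugate dynamics if and only if they are deterministically conjugate. The deterministic conjugacy is unique.
\end{thm}

\noindent We do not claim that a given solution $(h_\omega)$ of \eqref{conj} is constant. The homeomorphism $H$ is constructed by other means.

Now let $S$ be smooth, and consider a Stratonovich equation with smooth vector fields,
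\begin{equation}\label{sde}
dx=V_0(x)\,dt+\sum_{i=1}^m V_i(x)\circ dW^i .
\end{equation}
Its time-one map is a random homeomorphism, with $\Delta$ the Wiener space over $[0,1]$. A conjugacy between two stochastic flows in continuous time gives a conjugacy between their time-one maps. We say that \eqref{sde} satisfies the \emph{bracket condition} if, for some smooth area measure, the uniform closure of the Lie algebra generated by $V_1,\dots,V_m$ contains $V_0$ and all smooth divergence-free fields supported in discs. Conditions of this kind are familiar from control theory on diffeomorphism groups \cite{AS}.

\begin{cor}\label{SDE}
On a closed connected surface other than the sphere, let $(V_0,\dots,V_m)$ and $(V_0',\dots,V_m')$ satisfy the bracket condition. The two time-one maps have topologically conjugate dynamics if and only if there is a $C^\infty$ diffeomorphism $H$ with $H_*V_i=V_i'$ for $0\le i\le m$.
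\end{cor}

\noindent On the sphere there is a large conjugacy class, analogous to the one on the circle. Let $\varphi(n,\omega)$, $n\in\mathbb Z$, be the cocycle over $\theta$ with $\varphi(1,\omega)=f_{\alpha_0}$.

\begin{thm}\label{sphere}
Let $\bff$ be a random orientation-preserving homeomorphism of the Riemann sphere. Put $D^+=\{|z|\le2\}$ and $D^-=\{|z|\ge\frac12\}\cup\{\infty\}$. Suppose that each of the events
\[
\diam\varphi(n,\omega)D^+\to0,\qquad \diam\varphi(-n,\omega)D^-\to0\qquad(n\to\infty)
\]
has positive probability. Then $\bff$ and the constant map $z\mapsto z/2$ have topologically conjugate dynamics.
\end{thm}

\noindent Example~\ref{exsphere} deduces that Theorem~\ref{MAIN} fails on the sphere. We do not classify the remaining non-degenerate systems on the sphere, and our method does not apply in dimension three or more.

\subsection{Examples}

\begin{ex}\label{indep}
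Let $\bff$ be non-degenerate, with $S$ not the sphere. Over $\Delta\times\Delta$, consider the two independent copies $(\alpha,\alpha')\mapsto f_\alpha$ and $(\alpha,\alpha')\mapsto f_{\alpha'}$. A deterministic conjugacy between them would force $f_\alpha$ to be almost surely constant. Then $\cG_\bff$ would be abelian, contrary to Remark~\ref{central}. So the two copies do not have topologically conjugate dynamics, although they have the same law.
\end{ex}

\begin{ex}\label{torus}
On $\mathbb R^2/2\pi\mathbb Z^2$, take the eight fields $\sin x_i\,\partial_j$ and $\cos x_i\,\partial_j$, $i,j\in\{1,2\}$. For $k,l\in\mathbb Z^2$ and $v,w\in\mathbb C^2$,
\[
[e^{\mathrm ik\cdot x}v,\;e^{\mathrm il\cdot x}w]=\mathrm i\,e^{\mathrm i(k+l)\cdot x}\big((v\cdot l)w-(w\cdot k)v\big).
\]
As $v,w$ vary, these brackets span all fields of frequency $k+l$ when $k,l$ are not parallel, and also when $k=-l\ne0$. Hence the eight fields generate all trigonometric polynomial fields.

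Take any equation \eqref{sde} on the torus, and add these fields, multiplied by $\varepsilon>0$, as further noise terms. The bracket condition then holds. No diffeomorphism carries $\varepsilon\sin x_1\,\partial_1$ to $\varepsilon'\sin x_1\,\partial_1$ for $\varepsilon'\neq\varepsilon$, as one sees by linearising at the zeros. So \emph{distinct values of $\varepsilon$ give non-conjugate flows}. In particular, no equation on the torus is structurally stable under the addition of small noise.

By the same formula, the four shears $\sin x_i\,\partial_j$, $\cos x_i\,\partial_j$ with $i\ne j$ generate all Hamiltonian trigonometric polynomial fields. So the incompressible flow with these four noise fields and any Hamiltonian drift also satisfies the bracket condition.
\end{ex}

\begin{ex}
Some non-degeneracy is needed, and a condition on the motion of a single point would not suffice. Let $A\in\mathrm{SL}_2(\mathbb Z)$ be hyperbolic, with stable and unstable projections $\pi^s,\pi^u$. On $\mathbb R^2/\mathbb Z^2$ let $f_\alpha(x)=Ax+\alpha$, with $\alpha$ uniform on $[0,1]^2$. Then
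\[
h_\omega(x)=x-\sum_{n\ge0}A^n\pi^s\alpha_{-n-1}+\sum_{n\ge0}A^{-n-1}\pi^u\alpha_n
\]
solves \eqref{conj} with $g_\alpha=A$.
\end{ex}

\begin{ex}\label{exsphere}
Let $\psi_0(z)=z/2$, and let $\psi_1,\psi_2,\dots$ be diffeomorphisms that are dense in $\mathrm{Homeo}^+(\mathbb S^2)$. Put $f_\alpha=\varrho\circ\psi_j$, where $\varrho$ is a uniform random rotation and, independently, $j$ has probability $p_j>0$. The law has full support in $\mathrm{Homeo}^+(\mathbb S^2)$, so $\bff$ is non-degenerate.

Let $\Lambda_j^\pm(x)$ be the supremum of $\|D\psi_j^{\pm1}\|$ over the ball of radius $r$ about $x$. The function $\|D\psi_0^{\pm1}\|^2$ is a non-constant Jacobian, so its logarithm has negative mean by Jensen's inequality. Hence $\int\log\Lambda_0^\pm<0$ for small $r$. Choose $p_1,p_2,\dots$ so small that both series $\sum_{j\ge0}p_j\int\log\Lambda_j^\pm$ converge absolutely and are negative.

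After the first step, the points of a trajectory at which the maps $\psi_j$ are applied are independent and uniform. By the law of large numbers, the products of the corresponding factors $\Lambda_j^+$ tend to $0$ almost surely. Hence a sufficiently small ball shrinks to a point with positive probability. By full support, one step takes $D^+$ into this ball with positive probability. The same argument applies to $D^-$ in reverse time, so Theorem~\ref{sphere} applies. Two independent copies of $\bff$ therefore have topologically conjugate dynamics, but they are not deterministically conjugate.
\end{ex}

\section{Preparations for the proof of the main result}

Until Section~\ref{sphereproof}, $S$ is not the sphere.

\subsection{Preliminaries}

We use the following result of Rubin \cite[Corollary~3.5]{Rub}; see also \cite{BEM}. His hypothesis, local density, is weaker than local minimality.

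\begin{thm}\label{rubin}
Every group isomorphism between two locally minimal subgroups of $G$ has the form $a\mapsto HaH^{-1}$ with $H\in G$.
\end{thm}

\noindent A \emph{curve} is a non-separating simple closed curve in $S$, not necessarily smooth. Its class in $H_1(S;\mathbb Z/2)$ is non-zero. So no curve lies in a disc, and every curve meets every set containing loops that generate $H_1(S;\mathbb Z/2)$. The complement of a closed disc always contains a curve.

A \emph{rectangle} is an embedded copy of $[-1,1]^2$. Its left and right edges are its \emph{ends}, and the other two edges are its \emph{sides}. A \emph{lane} of a rectangle is a subrectangle $[-1,1]\times[t,t']$ with $t<t'$. By the Schoenflies theorem, every rectangle extends to a chart $\mathbb R^2\to S$, and any rectangle can be mapped onto any other, ends to ends, by an element of $G$.

A set \emph{crosses} a rectangle $R$ if it contains an arc in $R$ joining the two ends. We use two standard facts of plane topology. First, a path in $R$ joining the ends meets every path in $R$ joining the sides. Second, a compact subset of $R$ either has a component meeting both ends, or misses an arc in $R$ joining the sides. Since the components of the intersection of a curve with $R$ are arcs or points, we obtain:
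\begin{equation}\label{dual}
\text{a curve does not cross $R$}\iff\text{it misses some arc in $R$ joining the sides.}
\end{equation}

\subsection{The fine curve graph}

The vertices of the \emph{fine curve graph} $\Gamma$ are the curves. If $\chi(S)<0$, two curves are adjacent when they are disjoint. If $\chi(S)\ge0$, two curves are adjacent when they have at most one common point. The group $G$ acts on $\Gamma$ by isometries of the graph metric $d$.

\begin{thm}\label{hyp}
The graph $\Gamma$ is connected and Gromov hyperbolic.
\end{thm}

\noindent For orientable $S$ this is due to Bowden, Hensel and Webb \cite{BHW}; see \cite[Section~2]{FHL} for the version used here. For non-orientable $S$ see Kimura and Kuno \cite{KK} and, in low genus, also B\"oke \cite[Section~3]{Bo}. In each case it is derived from the uniform hyperbolicity of the non-separating curve graphs of punctured surfaces \cite{Ras,Kuno}. Some of these papers use smooth curves, or all essential curves; this changes the graph only by a quasi-isometry.

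Write $(x\cdot y)_z=\frac12(d(z,x)+d(z,y)-d(x,y))$. Fix $\delta\in\mathbb N$ such that each side of a geodesic triangle lies within $\delta$ of the other two, and such that
\begin{equation}\label{four}
(y_1\cdot y_2)_z\ge\min\{(x\cdot y_1)_z,(x\cdot y_2)_z\}-\delta
\end{equation}
for all curves $x,y_1,y_2,z$. Fix a curve $o$, and define the \emph{length} of $a\in G$ by $|a|=d(o,ao)$. Then $|ab|\le|a|+|b|$ and $|a^{-1}|=|a|$.

\begin{lemma}\label{small}
There is $c_0$ such that $|a|\le c_0$ for all $a$ in a neighbourhood of the identity. Hence length is bounded on compact sets, and for $a'$ close enough to a given $a$ we have $d(ao,a'o)\le c_0$ and $d(a^{-1}o,a'^{-1}o)\le c_0$.
\end{lemma}

\begin{proof}
Cover $S$ by the interiors of closed discs $D_1,\dots,D_N$, and let $c_j$ be a curve missing $D_j$. Every $a$ near the identity is a product $a_1\cdots a_N$ with $a_j$ supported in $D_j$ (the fragmentation lemma; see \cite[proof of Corollary~1.3]{EK}). As $a_jc_j=c_j$, we have $|a_j|\le2d(o,c_j)$.
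\end{proof}

\subsection{Curves crossing a rectangle}

The aim of this subsection is to show that the curves crossing a suitable rectangle all lie in roughly one direction, as seen from $o$. Lemma~\ref{nest} is in the spirit of the nesting lemma of Masur and Minsky \cite{MM}. Convexity properties of the set of curves missing a given set, as in Lemma~\ref{star}, are also used in \cite{BHW2}.

\begin{lemma}\label{pair}
For every rectangle $R$ there are rectangles $R^*$ and $R^\perp$ such that:
\begin{enumerate}[\indent (i)]
\item every curve crosses $R$ or $R^*$;
\item if $y$ crosses $R$ and $y'$ crosses $R^\perp$, then $d(y,y')\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All rectangles are equivalent under $G$, so it is enough to find one such pair. Take a cell structure on $S$ with one vertex. Let $I$ be a small circle about the vertex, with a short arc removed that meets no edge. Remove from the edges a still smaller disc about the vertex, and join the remaining arcs end to end to form one arc $A$. We obtain arcs $I$ and $A$ that meet transversally in finitely many interior points, and whose union contains loops generating $H_1(S;\mathbb Z/2)$.

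Thicken $I$ and $A$ to thin strips $P$ and $Q$ that overlap in one small square at each point of $I\cap A$. Let $I'\subset P$ and $A'\subset Q$ be any arcs running the length of the strips. They meet in each of the squares. Since $P$ and $Q$ are simply connected and the squares are connected, each loop in $I\cup A$ is homotopic to a loop in $I'\cup A'$. Hence every curve meets $I'\cup A'$.

It follows that a given curve either meets every such $I'$ or meets every such $A'$. Regard $P$ and $Q$ as rectangles whose ends are their long edges. By \eqref{dual}, the curve crosses $P$ or $Q$.

(ii) Work in a chart in which $R=[-1,1]^2$. Let $R^\perp$ be an arch with legs $[-\frac23,-\frac13]\times[-2,2]$ and $[\frac13,\frac23]\times[-2,2]$, joined above height $2$, whose ends are the feet of the legs. Let $\gamma\subset y$ be an arc in $R$ joining its ends. The curve $y'$ contains an arc running the full height of each leg, and both of these arcs meet $\gamma$. So $y$ and $y'$ have at least two common points.

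Moreover $y\ne y'$. Otherwise one of the two arcs would be a subarc of $y$ that meets $\gamma$ and contains neither endpoint of $\gamma$. It would then lie in $\gamma$, although it leaves $R$.
\end{proof}

\begin{lemma}\label{nest}
For every rectangle $R$ and $k\in\mathbb N$ there is a rectangle $R^{(k)}$ with the following property: if $y$ crosses $R^{(k)}$ and $d(y,y')\le k$, then $y'$ crosses $R$. Given a closed disc $B$ disjoint from $R$, we may take $R^{(k)}$ disjoint from $B$.
\end{lemma}

\begin{proof}
Put $R^{(1)}=(R^*)^\perp$. If $y$ crosses $R^{(1)}$ and $d(y,y')\le1$, then $y'$ does not cross $R^*$, so it crosses $R$. Now iterate, putting $R^{(k+1)}=(R^{(k)})^{(1)}$.

For the last statement, replace $R^{(k)}$ by a lane that misses a small closed disc $B_0\subset\Int B$. There is $\beta\in G$ that is the identity on $R$ and maps $B_0$ onto $B$. The image of the lane under $\beta$ misses $B$. It has the required property, since $\beta$ is an isometry of $\Gamma$ preserving the set of curves that cross $R$.
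\end{proof}

\begin{lemma}\label{star}
Suppose that the curve $z$ is disjoint from $R$ and that the curve $y$ does not cross $R$. Then there is a geodesic from $z$ to $y$ none of whose vertices crosses $R$.
\end{lemma}

\begin{proof}
By \eqref{dual}, $y$ misses a polygonal arc $J\subset R$ joining the sides. Let $D\supset J$ be an open disc disjoint from $y\cup z$. Take any geodesic $z=z_0,\dots,z_n=y$. The union of the $z_i$ is closed and nowhere dense, so it misses a small disc $D_0\subset D$. Choose $\beta\in G$ supported in $D$ with $\beta(D_0)\supset J$. Then $\beta z_0,\dots,\beta z_n$ is a geodesic from $z$ to $y$, and all of its vertices miss $J$.
\end{proof}

\begin{prop}\label{shadow}
There are rectangles $R_1,R_2$ and a constant $C_0$ with the following property. For every curve $x$ there is $i\in\{1,2\}$ such that $(x\cdot y)_o\le C_0$ for all curves $y$ crossing $R_i$.
\end{prop}

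\begin{proof}
Take any rectangle $P_1$, and put $P_2=(P_1^{(2\delta+1)})^*$. Let $\mathcal N_i$ be the set of curves that do not cross $P_i$. Every curve in $\mathcal N_2$ crosses $P_1^{(2\delta+1)}$, so
\begin{equation}\label{far}
d(\mathcal N_1,\mathcal N_2)>2\delta+1 .
\end{equation}
Fix curves $z_i$ disjoint from $P_i$, and put $t=d(z_1,z_2)+2\delta+1$. We claim that $(y_1\cdot y_2)_{z_1}\le t+2\delta$ for all $y_i\in\mathcal N_i$.

Suppose not. By Lemma~\ref{star} there are geodesics $[z_i,y_i]$ with all vertices in $\mathcal N_i$. Complete them to a geodesic quadrilateral with corners $z_1,y_1,y_2,z_2$. Let $p$ be the vertex of $[z_1,y_1]$ at distance $t$ from $z_1$; it exists because $d(z_1,y_1)\ge(y_1\cdot y_2)_{z_1}>t$. It lies within $2\delta$ of one of the other three sides. That side is not $[z_1,z_2]$, by the choice of $t$. It is not $[y_1,y_2]$, since $d(z_1,[y_1,y_2])\ge(y_1\cdot y_2)_{z_1}>t+2\delta$. So $p$ lies within $2\delta+1$ of a vertex of $[z_2,y_2]$, contradicting \eqref{far}.

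Put $R_i=P_i^\perp$, so that every curve crossing $R_i$ belongs to $\mathcal N_i$. Let $C_0=t+3\delta+d(o,z_1)$. If the conclusion failed for $x$, there would be $y_i\in\mathcal N_i$ with $(x\cdot y_i)_o>C_0$ for $i=1,2$. Then \eqref{four} would give $(y_1\cdot y_2)_{z_1}\ge(y_1\cdot y_2)_o-d(o,z_1)>t+2\delta$, contrary to the claim.
\end{proof}

\subsection{Locally minimal groups}

In this subsection $\cG\subset G$ is a locally minimal group.

\begin{lemma}\label{drag}
Let $R$ be a rectangle, and let $B$ be either empty or a closed disc disjoint from $R$. For each $q\in S\setminus B$ there are a neighbourhood $U$ of $q$ and an element $s\in\cG$, equal to the identity on $B$, such that for every curve $y$ meeting $U$, either $y$ or $sy$ crosses $R$.

In particular, every curve missing $B$ has an image under $\cG$ that crosses $R$ and misses $B$.
\end{lemma}

\begin{proof}
Choose two disjoint lanes of $R$ that miss $q$. Join a small square about $q$, the first lane and the second lane by bands in $S\setminus B$, and prolong the result slightly. This gives a rectangle $T\cong[0,5]\times[0,1]$, disjoint from $B$, in which the two lanes are $[1,2]\times[0,1]$ and $[3,4]\times[0,1]$, and $q\in(0,1)\times(0,1)$. By local minimality there are $s\in\cG$ supported in $\Int T$ and a neighbourhood $U\subset(0,1)\times(0,1)$ of $q$ with $s(U)\subset(4,5)\times(0,1)$.

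Let $y$ meet $U$. As $y\not\subset T$, it contains an arc $\gamma\subset T$ from a point of $U$ to a point $e\in\partial T$. If the first coordinate of $e$ is at least $2$, then $\gamma$ crosses the first lane. Otherwise $s\gamma$ is an arc in $T$ from $s(U)$ to $s(e)=e$, and it crosses the second lane.

For the last statement, take $q$ on the given curve.
\end{proof}

\noindent The next lemma says that cancellation in a product can always be prevented by inserting one of finitely many elements. This device goes back to Abels, Margulis and Soifer \cite{AMS}, and is standard for random walks on hyperbolic spaces \cite{Gou}. We need a version that is stable under uniform perturbation.

\begin{lemma}\label{join}
There are a finite set $F\subset\cG$, open neighbourhoods $N_s\subset G$ of the elements $s\in F$, and a constant $C_1$, with the following property. For all $a,b\in G$ there is $s\in F$ such that
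\[
|as'b|\ge|a|+|b|-C_1\qquad\text{for all }s'\in N_s .
\]
\end{lemma}

\begin{proof}
Take $R_1,R_2$ from Proposition~\ref{shadow}. In a chart in which $R_i=[-1,1]^2$, let $R_i'=[-2,2]\times[-\frac12,\frac12]$. There is a neighbourhood $N$ of the identity such that, if a curve crosses $R_i'$, then its image under any element of $N$ crosses $R_i$. We take $N$ open, and so small that length is at most $c_0$ on $N$.

By Lemma~\ref{drag} and the compactness of $S$, there is a finite set $F\subset\cG$ such that, for every curve $y$ and each $i$, some $sy$ with $s\in F$ crosses $R_i'$. Put $N_s=Ns$.

Given $a$ and $b$, choose $i$ for the curve $x=a^{-1}o$ by Proposition~\ref{shadow}. Choose $s\in F$ such that $sbo$ crosses $R_i'$. For $s'\in N_s$ the curve $s'bo$ crosses $R_i$, so
\[
|as'b|=d(a^{-1}o,s'bo)\ge|a|+|s'b|-2C_0\ge|a|+|b|-|s|-c_0-2C_0. \qedhere
\]
\end{proof}

\noindent Finally, we recover uniform convergence on $S$ from coarse information in $\Gamma$. The lemma is related to the metric WPD property of Choi \cite{Choi} and of Hensel and Le~Roux \cite{HL}. Trapping a region with four strips is a step in Choi's proof.

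\begin{lemma}\label{detect}
Let $(b_n)$ be a sequence in $G$. Suppose that there is $C$ such that
\[
\limsup_{n\to\infty}d(b_nso,so)\le C\qquad\text{for every }s\in\cG .
\]
Then $b_n\to\id$ uniformly.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence, there are points $x_n\to x$ with $b_nx_n\to x'\ne x$. Let $\gamma$ be a curve missing $x'$. The curve $b_n^{-1}\gamma$ cannot lie in a fixed open disc about $x'$. So, passing to a further subsequence, there are points $z_n\to z\neq x'$ with $b_nz_n\in\gamma$.

Choose a closed disc $B$ that misses $x'$ and contains $x$ and $z$ in its interior. Choose a chart centred at $x'$ in which the square $[-3,3]^2$ misses $B\cup\gamma$. Consider the four rectangles
\[
[-3,3]\times[1,2],\quad[-3,3]\times[-2,-1],\quad[1,2]\times[-3,3],\quad[-2,-1]\times[-3,3],
\]
whose ends are their short edges. If a set crosses all four, then it contains a loop in $[-3,3]^2$ that winds once around $(-1,1)^2$. So it meets every connected set that contains both a point of $(-1,1)^2$ and a point of $\gamma$. For large $n$, the disc $b_n(B)$ is such a connected set, since it contains $b_nx_n$ and $b_nz_n$.

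Fix a curve $c$ missing $B$, and an integer $k>C+2d(o,c)$. Let $R$ be one of the four rectangles, and take $R^{(k)}$ disjoint from $B$ by Lemma~\ref{nest}. By Lemma~\ref{drag} there is $s\in\cG$ such that $y=sc$ crosses $R^{(k)}$ and misses $B$. For large $n$,
\[
d(b_ny,y)\le d(b_nso,so)+2d(o,c)\le k .
\]
So $b_ny$ crosses $R$, and it misses $b_n(B)$. Thus for large $n$ the complement of $b_n(B)$ crosses all four rectangles, which is a contradiction.
\end{proof}

\section{Proof of main results}

For a word $w=(\alpha_0,\dots,\alpha_{n-1})\in\Delta^n$, put $f_w=f_{\alpha_{n-1}}\circ\dots\circ f_{\alpha_0}$; the empty word gives the identity. We write $vw$ for $w$ followed by $v$, so that $f_{vw}=f_vf_w$.

Given $\bff$ and $\bfg$, let $\Sigma\subset G\times G$ be the closed submonoid generated by the support of the law of $(f_\alpha,g_\alpha)$. Its two projections are dense in $\Sigma_\bff$ and $\Sigma_\bfg$ respectively. Every neighbourhood of a point of $\Sigma$ contains $(f_w,g_w)$ for a set of words $w$ of positive $\nu^{\otimes n}$-measure, for some $n\geq0$.

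\subsection{A random conjugacy preserves lengths}

\begin{prop}\label{length}
Suppose that $\bff$ is non-degenerate, and that $\bff$ and $\bfg$ have topologically conjugate dynamics. Then there is $C$ such that $|a|\le|b|+C$ for all $(a,b)\in\Sigma$.
\end{prop}

\begin{proof}
We first fix the constants. Apply Lemma~\ref{join} to $\cG_\bff$. For each $s\in F$, choose $n_s\ge0$ and a set $E_s\subset\Delta^{n_s}$ of positive measure such that $f_w\in N_s$ and $|g_w|\le C_2$ for $w\in E_s$. This is possible, with some constant $C_2$, by Lemma~\ref{small} and the remarks above.

Put $M=(\#F)^2+2$ and $\eta=1/(4M)$. Since $G$ is Polish, there is a compact set $K\subset G$ with $\mathbb P(h_\omega\in K)>1-\eta$. Let $L=2\sup_{c\in K}|c|<\infty$. Call a word $z$ \emph{good} if $g_z\in Kf_zK^{-1}$. This is a Borel condition, and it implies
\begin{equation}\label{good}
\big||f_z|-|g_z|\big|\le L .
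\end{equation}
Iterating \eqref{conj}, we see that the word $(\alpha_i,\dots,\alpha_{j-1})$ is good, outside a null set, whenever $h_{\theta^i\omega}$ and $h_{\theta^j\omega}$ both lie in $K$. So a word with law $\nu^{\otimes N}$ fails to be good with probability less than $2\eta$.

Now let $E\subset\Delta^m$ have positive measure. The shift is mixing, so the conditional probabilities of the events $h_{\theta^{-N}\omega}\in K$ and $h_{\theta^{m+N}\omega}\in K$, given $(\alpha_0,\dots,\alpha_{m-1})\in E$, both tend to $\mathbb P(h_\omega\in K)$ as $N\to\infty$. Hence:
\begin{itemize}
\item[$(*)$] Let $u,e,v$ be independent, where $u,v$ have law $\nu^{\otimes N}$ and $e$ has law $\nu^{\otimes m}(\,\cdot\mid E)$. For all sufficiently large $N$, the word $veu$ fails to be good with probability less than $3\eta$.
\end{itemize}
The required size of $N$ depends on $E$, but the set $K$ does not.

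Fix $(a,b)\in\Sigma$. By Lemma~\ref{small} there is a set $E_*\subset\Delta^n$ of positive measure on which $|f_w|\ge|a|-c_0$ and $|g_w|\le|b|+c_0$. Choose the following words independently:
\begin{itemize}
\item $u$ and $v$, with law $\nu^{\otimes N}$;
\item $w$, with law $\nu^{\otimes n}(\,\cdot\mid E_*)$;
\item $p_s$ and $q_s$ for each $s\in F$, with law $\nu^{\otimes n_s}(\,\cdot\mid E_s)$.
\end{itemize}
For $s,t\in F$, statement $(*)$ applies to $e=q_twp_s$. So for large $N$, with probability at least $1-3M\eta>0$, the $M$ words
\[
u,\qquad v,\qquad v\,q_t\,w\,p_s\,u\quad(s,t\in F)
\]
are all good. Fix one such outcome.

By Lemma~\ref{join}, choose $s$ with $|f_{wp_su}|\ge|f_w|+|f_u|-C_1$. Then choose $t$ so that the word $z=vq_twp_su$ satisfies $|f_z|\ge|f_v|+|f_{wp_su}|-C_1$. Using \eqref{good} for $z$, subadditivity, and \eqref{good} for $u$ and $v$, we obtain
\begin{align*}
|f_v|+|f_w|+|f_u|-2C_1\le|f_z|&\le|g_z|+L\\
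&\le|g_v|+|g_w|+|g_u|+2C_2+L\\
&\le|f_v|+|g_w|+|f_u|+2C_2+3L .
\end{align*}
The terms involving $u$ and $v$ cancel. Hence $|a|\le|b|+2C_1+2C_2+3L+2c_0$, and this constant does not depend on $(a,b)$.
\end{proof}

\subsection{Lengths determine the system}

\begin{prop}\label{rigid}
Suppose that $\bff$ and $\bfg$ are non-degenerate, and that $\big||a|-|b|\big|\le C$ for all $(a,b)\in\Sigma$. Then there is $H\in G$ such that $b=HaH^{-1}$ for all $(a,b)\in\Sigma$.
\end{prop}

\begin{proof}
The hypotheses are symmetric in $\bff$ and $\bfg$, so Steps~1 and~2 also hold with the roles exchanged.

\medskip\noindent\emph{Step 1: if $(a_n,b_n)\in\Sigma$ and $a_n\to\id$, then $b_n\to\id$.}

Let $s\in\cG_\bfg$. Choose $(p,q),(p',q')\in\Sigma$ with $q$ close to $s$ and $q'$ close to $s^{-1}$, so that both $qo$ and $q'^{-1}o$ lie within $c_0$ of $so$. Then $|q'q|\le2c_0$, and so $|p'p|\le2c_0+C$. Since $p'a_np\to p'p$, we have $|p'a_np|\le3c_0+C$ for large $n$. As $(p'a_np,\,q'b_nq)\in\Sigma$, it follows that for large $n$,
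\[
d(so,b_nso)\le d(q'^{-1}o,b_nqo)+2c_0=|q'b_nq|+2c_0\le5c_0+2C .
\]
This bound does not depend on $s$, so Lemma~\ref{detect} gives $b_n\to\id$.

\medskip\noindent\emph{Step 2: for each $a\in\cG_\bff$ there is $b\in\cG_\bfg$ such that $(a,b)$ and $(a^{-1},b^{-1})$ lie in $\Sigma$.}

Choose $(a_n,b_n),(a_n',b_n')\in\Sigma$ with $a_n\to a$ and $a_n'\to a^{-1}$. By Step~1, both $b_nb_m'$ and $b_m'b_n$ tend to the identity as $n,m\to\infty$. The uniform distance from $b_n$ to $b_m'^{-1}$ equals that from $b_nb_m'$ to the identity. So $(b_n)$ is uniformly Cauchy, and likewise so is $(b_n')$. Their limits are mutually inverse continuous maps $b$ and $b^{-1}$. As $\Sigma$ is closed, the claim follows.

\medskip\noindent\emph{Step 3: construction of $H$.}

By Step~2, the group of invertible elements of $\Sigma$ projects onto both $\cG_\bff$ and $\cG_\bfg$. By Step~1, applied to constant sequences, both projections are injective. So this group is the graph of an isomorphism $\cG_\bff\to\cG_\bfg$. By Theorem~\ref{rubin}, the isomorphism is conjugation by some $H\in G$.

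Replace $g_\alpha$ by $H^{-1}g_\alpha H$, and $C$ by $C+2|H|$. We may thus assume that $(s,s)\in\Sigma$ for every $s\in\cG:=\cG_\bff$. It remains to show that $\Sigma$ lies in the diagonal.

\medskip\noindent\emph{Step 4: if $(a,b)\in\Sigma$, then $a=b$.}

For $s,t\in\cG$ we have $(s^{-1}at,\,s^{-1}bt)\in\Sigma$, and so
\begin{equation}\label{compare}
|d(so,ato)-d(so,bto)|\le C .
\end{equation}
Fix $t$. Apply Proposition~\ref{shadow} to the curve $(at)^{-1}bto$, and transport the conclusion by $at$. This gives a rectangle $R$ such that $(bto\cdot y)_{ato}\le C_0$ for every curve $y$ crossing $R$. By Lemma~\ref{drag}, some curve $y=so$ with $s\in\cG$ crosses $R$. For this $s$,
\[
d(so,bto)\ge d(so,ato)+d(ato,bto)-2C_0 .
\]
Together with \eqref{compare}, this gives $d(to,a^{-1}bto)\le C+2C_0$. Since $t\in\cG$ was arbitrary, Lemma~\ref{detect} applied to the constant sequence $a^{-1}b$ shows that $a=b$.
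\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
A deterministic conjugacy is a solution of \eqref{conj}. Conversely, suppose that \eqref{conj} has a solution. Applying Proposition~\ref{length} to $(\bff,\bfg)$ and to $(\bfg,\bff)$ gives the hypothesis of Proposition~\ref{rigid}. Since $(f_\alpha,g_\alpha)\in\Sigma$ almost surely, we obtain $g_\alpha=Hf_\alpha H^{-1}$ almost surely. If $H'$ is another deterministic conjugacy, then $H^{-1}H'$ commutes with $\Sigma_\bff$, so $H'=H$ by Remark~\ref{central}.
\end{proof}

\subsection{Proof of Corollary~\ref{SDE}}

The ``if'' part is the chain rule for Stratonovich equations. For the converse, write $e^{tV}$ for the flow of $V$. Let $\mathcal A$ be the group generated by the pairs $(e^{tV_i},e^{tV_i'})$ with $1\le i\le m$ and $t\in\mathbb R$. Let $\mathcal A_1$ be its first projection.

We apply the support theorem for stochastic flows \cite[Section~5.7]{Kun} to both equations at once. It shows that the support of the law of $(f_\alpha,g_\alpha)$ contains the pair of time-one maps of $V_0+\sum u_i(t)V_i$ and $V_0'+\sum u_i(t)V_i'$, for every piecewise constant control $u$. Using large controls on short intervals, we see that the support contains
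\begin{equation}\label{control}
\big(e^{(1-t)V_0}\,a\,e^{tV_0},\;e^{(1-t)V_0'}\,b\,e^{tV_0'}\big)\qquad\text{for all }(a,b)\in\mathcal A,\ t\in[0,1].
\end{equation}

Consider the smooth fields whose flows lie in the closed group $\overline{\mathcal A_1}$. They form a Lie algebra, by the product formulae for sums and brackets. They include every smooth uniform limit of such fields, by Gronwall's inequality. So the bracket condition implies that $\overline{\mathcal A_1}$ contains $e^{V_0}$ and is locally minimal. By \eqref{control} with $t=0$, the support of the law of $f_\alpha$ contains $e^{V_0}\overline{\mathcal A_1}=\overline{\mathcal A_1}$. Thus $\bff$ is non-degenerate, and so is $\bfg$.

Theorem~\ref{MAIN} now gives $H\in G$ that conjugates the first entry of each pair \eqref{control} to the second. Taking $t=0$, we find that $He^{V_0}H^{-1}=e^{V_0'}$ and that $HaH^{-1}=b$ for all $(a,b)\in\mathcal A$. For general $t\in[0,1]$ it follows that $H^{-1}e^{tV_0'}He^{-tV_0}$ commutes with $\mathcal A_1$. By Remark~\ref{central} it is the identity. So $H$ conjugates the flow of $V_i$ to that of $V_i'$ for $0\le i\le m$.

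It remains to prove that $H$ is smooth. Fix $x\in S$. The span of the vectors $(a_*V_i)(x)$, with $a\in\mathcal A_1$ and $i\ge1$, contains the values at $x$ of all iterated brackets of $V_1,\dots,V_m$. By the bracket condition it is $T_xS$. Choose two fields $Z_1,Z_2$ of the form $a_*V_i$ that are independent at $x$. Let $Z_1',Z_2'$ be the corresponding smooth fields $b_*V_i'$. Then $(t_1,t_2)\mapsto e^{t_1Z_1}e^{t_2Z_2}x$ is a smooth chart near $x$, and
\[
H(e^{t_1Z_1}e^{t_2Z_2}x)=e^{t_1Z_1'}e^{t_2Z_2'}H(x).
\]
So $H$ is smooth, and by symmetry so is $H^{-1}$. Differentiating the conjugacies of flows gives $H_*V_i=V_i'$. \qed

\subsection{Proof of Theorem~\ref{sphere}}\label{sphereproof}

We use fundamental domains, as is done on the circle in \cite{DLNR}. Let $B=\{|z|\le1\}$ and $B'=\{|z|\ge1\}\cup\{\infty\}$. Choose $0<\varepsilon<\diam B'$ such that every set of diameter less than $\varepsilon$ that meets $B$ lies in $D^+$.

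The two events in the theorem depend on the future and on the past respectively, so they are independent. By Egorov's theorem, there is a set $E\subset\Omega$ of positive measure on which both convergences are uniform. Choose $n_0\geq1$ such that both diameters are less than $\varepsilon$ on $E$ for $n\ge n_0$. Since $\theta$ is aperiodic, we may shrink $E$ so that the first return time $\tau$ to $E$ is at least $n_0$.

For $\omega\in E$, write $\tau=\tau(\omega)$ and $\phi=\varphi(\tau,\omega)$. Then $\phi^{-1}=\varphi(-\tau,\theta^\tau\omega)$, so both $\phi(D^+)$ and $\phi^{-1}(B')$ have diameter less than $\varepsilon$. If $\phi^{-1}(B')$ met $B$, it would lie in $D^+$, giving $B'\subset\phi(D^+)$, which is impossible. So $B$ and $\phi^{-1}(B')$ are disjoint closed discs.

As $\phi$ preserves orientation, the two-dimensional annulus theorem gives a homeomorphism $k_\omega$ of the sphere that is the identity on $B$ and equals $2^\tau\phi$ on $\phi^{-1}(B')$. These requirements define a closed set of triples $(\phi,\tau,k)$. By the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kec}, we may take $k_\omega$ measurable in $\omega$, after discarding a null set.

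For almost every $\omega\in\Omega$, list the times $t$ with $\theta^t\omega\in E$ as an increasing sequence $(t_i)_{i\in\mathbb Z}$. Put $B_i=\varphi(t_i,\omega)^{-1}B$. By the above, $B_i\subset\Int B_{i+1}$. Note that $\varphi(t_i,\omega)^{-1}=\varphi(-t_i,\theta^{t_i}\omega)$. Uniform convergence on $E$ therefore shows that $B_i$ shrinks to a point as $i\to-\infty$, and that the closure of its complement shrinks to a point as $i\to+\infty$. Let $h_\omega$ send these two points to $0$ and $\infty$ respectively, and put
\[
h_\omega=2^{t_i}\,k_{\theta^{t_i}\omega}\circ\varphi(t_i,\omega)\qquad\text{on }B_{i+1}\setminus\Int B_i .
\]
This maps the $i$th annulus homeomorphically onto $\{2^{t_i}\le|z|\le2^{t_{i+1}}\}$. The two definitions on $\partial B_i$ agree, since both equal $2^{t_i}\varphi(t_i,\omega)$. So $h_\omega$ is a homeomorphism of the sphere, and it depends measurably on $\omega$.

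Replacing $\omega$ by $\theta\omega$ lowers each $t_i$ by one, and $\varphi(t_i-1,\theta\omega)\circ f_{\alpha_0}=\varphi(t_i,\omega)$. Hence $h_{\theta\omega}\circ f_{\alpha_0}=\frac12h_\omega$, as required. \qed

\end{document}
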